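\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title{From additive martingales to the state-constrained limit\\ of stochastic individual-based models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a branching population in which each individual carries a real trait and mutations are small. Champagnat, M\'el\'eard, Mirrahimi and Tran proved that, on logarithmic scales, the number of lineages in a set of paths is governed by a variational problem with a state constraint. We give a short proof of their upper and lower bounds, with the same assumptions and the same modes of convergence. Both bounds come from one family of additive martingales. The upper bound follows from Doob's inequality, the constraint itself supplying the necessary compactness. The lower bound follows by comparing three martingales with neighbouring parameters. No large deviation principle, change of measure, many-to-one or many-to-two formula is used.
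\end{abstract}

\medskip\noindent Keywords: birth-death-mutation process, additive martingale, ancestral lineages, state constraint, Hamilton-Jacobi equations.

\section{Introduction}

Hamilton-Jacobi equations describe the long-time behaviour of large populations under selection and small mutations. When they are derived from deterministic models, they let arbitrarily small subpopulations survive and later invade. A survival threshold was added to such models in \cite{MBPS} to correct this effect. Derivations from stochastic models, for a discretized trait space, were given in \cite{CMMT23,Jeddi}.

Champagnat, M\'el\'eard, Mirrahimi and Tran \cite{CMMT} treated a continuous trait space and a growth rate of arbitrary sign. Their main result is a pair of bounds \cite[Theorems 1.1 and 1.2]{CMMT}. These say that about $K^{F_t(f)}$ individuals have a lineage close to a path $f$, where $K$ is the scaling parameter and $F_t$ an explicit functional, provided that $F_s(f)$ stays positive for $s\le t$. If $F_s(f)$ becomes negative, then no individual follows $f$.

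The purpose of this work is to prove these two bounds by a direct and elementary argument. We give an individual with lineage $X$ the weight $K^{-F^\psi_s(X)}$, where $F^\psi_s$ is a version of $F_s$ that is affine in the velocity, with slope $-\psi$. The total weight of the population is then a martingale of order one. Hence no individual can have a large weight: this is the state constraint, and it leads to the upper bound. Conversely, along a path on which the constraint is strict, all the weights are small. Their sum then fluctuates little, and many individuals are needed to make it up: this is the lower bound.

The model and the results are stated in Sections \ref{sec:model} and \ref{sec:results}, and the literature is discussed in Section \ref{sec:biblio}. Section \ref{sec:functional} contains three deterministic lemmas on $F^\psi_s$, and Section \ref{sec:mart} introduces the martingales. The upper and lower bounds are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:HJ} deduces the estimate of local population sizes that connects them with the Hamilton-Jacobi equation.

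\bigskip\noindent
Notation: A time $t>0$ is fixed throughout. We write $\D[0,s]$ for the space of real c\`adl\`ag paths on $[0,s]$, $AC[0,s]$ for the absolutely continuous ones, and $\|\cdot\|$ for the uniform norm. Open and closed sets refer to the Skorohod topology, about which we only use that uniform convergence implies Skorohod convergence. By convention, $\log 0=\sup\emptyset=-\infty$.

\subsection{Model}\label{sec:model}

We work with the model and the assumptions of \cite{CMMT}. Let $K$ be a large integer. Individuals behave independently, and one with trait $x\in\R$
\begin{itemize}
\item produces a child with trait $x$ at rate $b(x)$;
\item produces a child with trait $x+y/\log K$ at rate $p(x)G(y)\,dy$;
\item is removed at rate $d(x)$.
\end{itemize}
The rates $b,d,p$ are nonnegative, bounded and locally Lipschitz, with $0<\underline p\le p\le\bar p$. We set $R=b+p-d$ and fix $\bar R>0$ with $R\le \bar R$. The probability density $G$ is even, continuous and positive, and has exponential moments of all orders.

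The initial traits form a Poisson point measure of intensity $K^{\beta_0^K(x)}dx$. The continuous functions $\beta_0^K$ tend uniformly to a locally Lipschitz function $\beta_0$ which satisfies, for some $\bar\beta,\alpha>0$,
\begin{equation}\label{eq:beta}
\beta_0(x)\le\bar\beta-\alpha|x|,\qquad x\in\R.
\end{equation}
We write $\P_{\delta_x}$ and $\E_{\delta_x}$ when the population starts instead from one individual with trait $x$. By comparison with a Yule process, only finitely many events occur in bounded time.

\emph{From now on, time is measured in units of $\log K$}, so that all rates are multiplied by $\log K$. Let $V_s$ be the set of individuals alive at time $s$. The lineage of $v\in V_s$ is the path $X^v\in\D[0,s]$ whose value at time $r$ is the trait of the ancestor of $v$ at that time (possibly $v$ itself). The dependence of $V_s$ and $X^v$ on $K$ is left implicit. For measurable $A\subset\D[0,t]$, we study
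\[
N^{K,A}_t=\#\{v\in V_t:\ X^v\in A\}.
\]

\subsection{Useful mathematical objects and main results}\label{sec:results}

Let
\[
H(c)=\int_\R(e^{cy}-1)G(y)\,dy,\qquad L(x,q)=\sup_{c\in\R}\big(cq-p(x)H(c)\big).
\]
The function $H$ is smooth, even, strictly convex and superlinear, and $H(0)=0$. Thus $H\geq0$, the derivative $H'$ is an increasing bijection of $\R$, and the supremum is attained where $p(x)H'(c)=q$. For $f\in\D[0,t]$ and $s\le t$, set
\[
F_s(f)=\beta_0(f_0)+\int_0^sR(f_r)\,dr-I_s(f),
\]
where $I_s(f)=\int_0^sL(f_r,\dot f_r)\,dr$ if $f$ is absolutely continuous on $[0,s]$, and $I_s(f)=+\infty$ if it is not. The next two statements are Theorems 1.1 and 1.2 of \cite{CMMT}.

\begin{theorem}\label{thm:upper}
If $A\subset\D[0,t]$ is closed, then
\[
\limsup_{K\to\infty}\frac{\log N^{K,A}_t}{\log K}\le\sup\{F_t(f):\ f\in A,\ F_s(f)\ge0\text{ for all }s\in[0,t]\}
\]
in probability. That is, $\P(N^{K,A}_t\ge K^a)\to0$ for every real $a$ larger than the right-hand side.
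\end{theorem}

\begin{theorem}\label{thm:lower}
If $O\subset\D[0,t]$ is open, then almost surely
\[
\liminf_{K\to\infty}\frac{\log N^{K,O}_t}{\log K}\ge\sup\{F_t(f):\ f\in O,\ F_s(f)>0\text{ for all }s\in[0,t]\}.
\]
\end{theorem}

The almost sure statement holds for any coupling of the processes with different $K$. To describe the population near a given trait, define
\[
u_a(t,x)=\sup\{F_t(f):\ f\in AC[0,t],\ f_t=x,\ F_s(f)\ge a\text{ for all }s\in[0,t]\},
\]
and let $O^{x,\delta}$ and $A^{x,\delta}$ be the sets of paths with $|f_t-x|<\delta$ and $|f_t-x|\le\delta$ respectively. We also recover \cite[Theorem 1.3]{CMMT}.

\begin{cor}\label{cor:density}
For every $x\in\R$, in probability,
\[
\lim_{a\downarrow0}u_a(t,x)\le\lim_{\delta\downarrow0}\liminf_{K\to\infty}\frac{\log N_t^{K,O^{x,\delta}}}{\log K}
\le\lim_{\delta\downarrow0}\limsup_{K\to\infty}\frac{\log N_t^{K,A^{x,\delta}}}{\log K}\le u_0(t,x).
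\]
The four terms coincide when $a\mapsto u_a(t,x)$ is right-continuous at $0$.
\end{cor}

In \cite[Theorem 1.4]{CMMT}, the function $u_a$ is identified as the viscosity solution of
\begin{equation}\label{eq:HJ}
\partial_tu=p(x)H(\partial_xu)+R(x)
\end{equation}
in the set $\{u_a>a\}$, with initial value $\beta_0$ and value $a$ on the free boundary. That is a separate, deterministic statement about the variational formula. We neither use it nor reprove it.

\subsection{Comparison with previous works}\label{sec:biblio}

Growth rates along paths, under a constraint of non-extinction, were obtained for branching Brownian motion in \cite{HR,BBHHR}. These works use additive martingales attached to tubes, together with spine changes of measure. As noted in \cite{CMMT}, a related variational formula was conjectured in \cite[Section 1.2]{MRT}.

To our knowledge, the only earlier proof of Theorems \ref{thm:upper} and \ref{thm:lower} is that of \cite[Sections 2--5]{CMMT}. It starts from a Feynman-Kac formula and from the uniform Laplace principle of Dupuis and Ellis \cite{DE} for the mutation process. From these it derives exponential tightness, locally uniformly in the starting point, and large deviation bounds for $\E N^{K,A}_t$. The upper bound then follows by a covering argument. The lower bound needs in addition a many-to-two formula, large deviation estimates from the random time at which two lineages split, and a division of the initial population into independent groups.

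The present proof differs in three ways.

(i) The lineages themselves satisfy the state constraint in a linearized form, and this already makes them asymptotically equicontinuous (Lemma \ref{lem:compact}). Exponential tightness is not needed.

(ii) The first moment in the lower bound comes from a pathwise inequality between three martingales, see \eqref{eq:sandwich}. We never estimate the probability that the mutation process follows a path.

(iii) The lower bound is still a second moment argument. For the weighted population, however, the second moment is read from a martingale bracket, with no sum over pairs of individuals.

The ingredients have a long history. Additive martingales go back to Kingman \cite{Kingman} and Biggins \cite{Biggins}. Our freezing procedure is a stopping line, as in Chauvin \cite{Chauvin}. Lemmas \ref{lem:dual} and \ref{lem:approx} are standard in kind: dual formulas for the action and exponential martingales are familiar tools for sample path large deviations, see \cite[Section 5.1]{DZ} and \cite{deAcosta,Puhalskii}. Controlling an exponential tilt by its neighbours is the idea behind the lower bound in the G\"artner-Ellis theorem \cite[Section 2.3]{DZ}. Using the Poisson initial condition to reach an almost sure bound is an idea of \cite{CMMT}, which we implement through the Laplace functional. Our contribution is to combine these ideas directly at the level of the population. Apart from textbook facts on integration, martingales and Poisson measures, everything is proved below.

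\section{Study of an auxiliary functional}\label{sec:functional}

Let $\T=t\Q\cap[0,t]$. Let $\Psi$ be the countable set of step functions
\[
\psi=\sum_{j=1}^mc_j\ind_{(t_{j-1},t_j]},\qquad c_j\in\Q,\quad 0=t_0<\dots<t_m=t,\quad t_j\in\T.
\]
Every bounded measurable function on $(0,t]$ is the a.e.\ limit of a uniformly bounded sequence in $\Psi$. For $\psi\in\Psi$, $s\le t$ and a c\`adl\`ag path $g$ defined at least on $[0,s]$, set
\begin{equation}\label{eq:Fpsi}
F^\psi_s(g)=\beta_0(g_0)+\int_0^s\big[R(g_r)+p(g_r)H(\psi_r)\big]dr-\int_0^s\psi\,dg,
\end{equation}
where $\int_0^s\psi\,dg=\sum_jc_j(g_{t_j\wedge s}-g_{t_{j-1}\wedge s})$. Unlike $F_s$, this functional is finite on paths with jumps. It is also continuous, because the last sum is finite and $\beta_0,R,p$ are uniformly continuous on compact sets. Precisely, given $\psi\in\Psi$, $h\in\D[0,t]$ and $\e>0$, there is $\eta>0$ such that, for all $s\le t$ and $g\in\D[0,s]$,
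\begin{equation}\label{eq:cont}
\sup_{r\le s}|g_r-h_r|\le\eta\quad\Longrightarrow\quad|F^\psi_s(g)-F^\psi_s(h)|\le\e.
\end{equation}

\subsection{Dual form of $F_s$ and approximation of paths}

\begin{lemma}\label{lem:dual}
For all $f\in\D[0,t]$ and $s\le t$, we have $F_s(f)=\inf_{\psi\in\Psi}F^\psi_s(f)$.
\end{lemma}

\begin{proof}
We must show that $I_s(f)$ equals
\[
J=\sup_{\psi\in\Psi}\Big(\int_0^s\psi\,df-\int_0^sp(f_r)H(\psi_r)\,dr\Big).
\]
Suppose that $J<\infty$. Take an integer $c\ge1$ and finitely many disjoint intervals $(r_i,r_i']\subset(0,s]$ with endpoints in $\T\cup\{s\}$. Choose $\psi=\pm c$ on each of them, with the sign of the increment of $f$, and $\psi=0$ on the rest of $(0,s]$. This gives
\[
\sum_i|f_{r_i'}-f_{r_i}|\le\frac Jc+\frac{\bar pH(c)}c\sum_i(r_i'-r_i).
\]
By right-continuity, the inequality extends to arbitrary endpoints in $[0,s]$. As $c$ is arbitrary, $f$ is absolutely continuous on $[0,s]$. Hence $J=I_s(f)=\infty$ whenever it is not.

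Now let $f$ be absolutely continuous on $[0,s]$. Then $J\le I_s(f)$ by definition of $L$. Put
\begin{equation}\label{eq:phi}
\phi_r=(H')^{-1}\big(\dot f_r/p(f_r)\big),\qquad\phi^M_r=(-M)\vee(\phi_r\wedge M).
\end{equation}
Approximating $\phi^M$ boundedly by elements of $\Psi$, we get
$J\ge\int_0^s[\phi^M_r\dot f_r-p(f_r)H(\phi_r^M)]\,dr$.
The map $c\mapsto c\dot f_r-p(f_r)H(c)$ is concave, vanishes at $0$ and is maximal at $\phi_r$. So the integrand is nonnegative and increases to $L(f_r,\dot f_r)$ as $M\to\infty$. Monotone convergence gives $J\ge I_s(f)$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $I_t(f)<\infty$ and $\e>0$. There are $\psi\in\Psi$ and $h\in AC[0,t]$ such that
\[
\dot h=p(h)H'(\psi)\ \text{ a.e.},\qquad\|h-f\|\le\e,\qquad F^\psi_s(h)\ge F_s(f)-\e\ \text{ for all }s\le t.
\]
\end{lemma}

\begin{proof}
Let $\ell(c)=cH'(c)-H(c)$ and let $\phi$ be as in \eqref{eq:phi}. The functions $H'(\phi)=\dot f/p(f)$ and $\ell(\phi)=L(f,\dot f)/p(f)$ are integrable on $[0,t]$. Both $|H'(c)|$ and $\ell(c)$ are nonnegative increasing functions of $|c|$. We may therefore use dominated convergence twice, first to replace $\phi$ by $\phi^M$ and then to replace $\phi^M$ by a step function. This yields $\psi^k\in\Psi$ with
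\[
H'(\psi^k)\to H'(\phi)\quad\text{and}\quad\ell(\psi^k)\to\ell(\phi)\qquad\text{in }L^1[0,t].
\]
The map $\Phi(x)=\int_0^xdz/p(z)$ is a bi-Lipschitz $C^1$ bijection of $\R$, and $\Phi(f_s)=\Phi(f_0)+\int_0^sH'(\phi_r)\,dr$. Define $h^k$ by $\Phi(h^k_s)=\Phi(f_0)+\int_0^sH'(\psi^k_r)\,dr$. Then $\dot h^k=p(h^k)H'(\psi^k)$ a.e.\ and $\|h^k-f\|\to0$. Consequently, uniformly in $s$,
\[
F^{\psi^k}_s(h^k)=\beta_0(f_0)+\int_0^s\big[R(h^k_r)-p(h^k_r)\ell(\psi^k_r)\big]dr\longrightarrow F_s(f).
\]
It remains to take $k$ large.
\end{proof}

\subsection{Compactness from the state constraint}

\begin{lemma}\label{lem:compact}
Let $a\in\R$ and let $(g^k)$ be a sequence in $\D[0,t]$ such that, for every $\psi\in\Psi$,
\[
\liminf_{k\to\infty}\,\inf_{s\le t}F^\psi_s(g^k)\ge0\qquad\text{and}\qquad\liminf_{k\to\infty}F^\psi_t(g^k)\ge a.
\]
Then a subsequence converges uniformly to a path $f$ with $F_s(f)\ge0$ for all $s\le t$ and $F_t(f)\ge a$.
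\end{lemma}

\begin{proof}
Given an integer $c\ge1$, choose $0=r_0<\dots<r_m=t$ in $\T$ with $\bar pH(c)(r_{j+1}-r_j)\le1$. Apply the first assumption to the $2m$ functions $\psi=\pm c\ind_{(r_j,t]}$. For $k$ large, all $j<m$ and all $s\in[r_j,r_{j+1}]$, we obtain
\[
-1\le F_s^\psi(g^k)\le\bar\beta+\bar Rt+1\mp c\,(g^k_s-g^k_{r_j}).
\]
With $C=\bar\beta+\bar Rt+2$, this gives
\begin{equation}\label{eq:osc}
|g^k_s-g^k_{r_j}|\le C/c.
\end{equation}
Since $F_0^\psi(g^k)=\beta_0(g_0^k)$, the sequence $(g^k_0)$ is bounded by \eqref{eq:beta}. Hence $(\|g^k\|)$ is bounded, by \eqref{eq:osc} with $c=1$. Extract a subsequence that converges at every point of $\T$. Along it, \eqref{eq:osc} shows that $\limsup_{k,l\to\infty}\|g^k-g^l\|\le2C/c$ for every $c$. So it converges uniformly to some $f\in\D[0,t]$. By \eqref{eq:cont}, $F^\psi_s(f)\ge0$ and $F^\psi_t(f)\ge a$ for all $\psi$ and $s$. Lemma \ref{lem:dual} concludes the proof.
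\end{proof}

\section{A family of additive martingales}\label{sec:mart}

For $\psi\in\Psi$, we give to $v\in V_s$ the weight
\[
w^\psi_s(v)=K^{-F^\psi_s(X^v)}.
\]
Let $\tau$ be a stopping time on the space of paths, so that the event $\{\tau(g)\le s\}$ depends only on $g|_{[0,s]}$. The choice $\tau\equiv\infty$ is allowed. We \emph{freeze} an individual when its lineage reaches $\tau$, which may happen at its birth. From then on its weights stay constant, and we disregard its death and its later offspring. The individuals \emph{active} at time $s$ are those of
\[
V^\tau_s=\{v\in V_s:\ \tau(X^v)>s\}.
\]
Let $W^\psi_s$ be the total weight of the active and the frozen individuals at time $s$.

\begin{prop}\label{prop:mart}
Under $\P_{\delta_x}$, the process $(W^\psi_s)_{s\le t}$ is a nonnegative square integrable martingale started from $K^{-\beta_0(x)}$. Moreover, for a constant $C_\psi$ independent of $K$, $x$ and $\tau$,
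\begin{equation}\label{eq:L2}
\E_{\delta_x}\big[(W^\psi_t)^2\big]\le K^{-2\beta_0(x)}+C_\psi\log K\int_0^t\E_{\delta_x}\Big[\sum_{v\in V^\tau_s}w^\psi_s(v)^2\Big]ds.
\end{equation}
\end{prop}

\begin{proof}
Consider an individual that is active at time $s$, with trait $z$ and weight $w$. A birth without mutation adds $w$ to $W^\psi$, and its death adds $-w$. By \eqref{eq:Fpsi}, the birth of a mutant with trait $z+y/\log K$ adds $we^{\psi_sy}$. The compensator of these jumps grows at rate
\[
w\log K\Big[b(z)-d(z)+p(z)\int_\R e^{\psi_sy}G(y)\,dy\Big]=w\log K\,\big[R(z)+p(z)H(\psi_s)\big].
\]
By \eqref{eq:Fpsi} again, this is exactly $-dw/ds$. Freezing does not change $W^\psi$. Thus $W^\psi-W_0^\psi$ is a compensated sum of jumps. It is a local martingale with bracket
\[
d\langle W^\psi\rangle_s=\log K\sum_{v\in V_s^\tau}w_s^\psi(v)^2\,\big[b+d+(1+H(2\psi_s))p\big](X^v_s)\,ds
\le C_\psi\log K\sum_{v\in V_s^\tau}w_s^\psi(v)^2\,ds.
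\]
The last sum is at most $(W^\psi_s)^2$. If we stop $W^\psi$ when it first exceeds a level $j$, Gronwall's lemma therefore bounds its second moment by $(W_0^\psi)^2K^{C_\psi t}$, whatever $j$ is. So $W^\psi$ is a square integrable martingale, and \eqref{eq:L2} follows from the bound on the bracket.
\end{proof}

For the Poisson initial condition, we will keep only the families whose initial ancestor has its trait in a fixed compact interval $B$ of positive length. Their total weight is a nonnegative martingale with mean
\begin{equation}\label{eq:mass}
m_K(B)=\int_BK^{\beta^K_0(x)-\beta_0(x)}dx=K^{o(1)}.
\end{equation}

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Let $a$ be a real number larger than the supremum in the theorem, and write $\Psi=\{\psi^1,\psi^2,\dots\}$.

\medskip\noindent\textit{Step 1: reduction to finitely many $\psi$.} For all large $k$, every $g\in A$ satisfies
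\begin{equation}\label{eq:finite}
\min_{j\le k}\,\inf_{s\le t}F_s^{\psi^j}(g)\ge-\frac1k\quad\Longrightarrow\quad\min_{j\le k}F_t^{\psi^j}(g)<a.
\end{equation}
Otherwise there would be counterexamples $g^k\in A$ for infinitely many $k$. Since $A$ is closed, Lemma \ref{lem:compact} would give $f\in A$ with $F_s(f)\ge0$ for all $s$ and $F_t(f)\ge a$. This contradicts the choice of $a$. Fix $k$ such that \eqref{eq:finite} holds.

\medskip\noindent\textit{Step 2: Doob's inequality.} Let $B=\{x:\alpha|x|\le\bar\beta+2\}$. For large $K$, the mean number of initial traits outside $B$ is at most
\[
\int_{B^c}K^{1+\bar\beta-\alpha|x|}dx=\frac2{\alpha K\log K}\longrightarrow0.
\]
Take $\tau\equiv\infty$ and let $W^\psi$ be the total weight of the families issued from $B$. Doob's maximal inequality and \eqref{eq:mass} give
\[
\P\Big(\max_{j\le k}\,\sup_{s\le t}W_s^{\psi^j}>K^{1/k}\Big)\le k\,m_K(B)\,K^{-1/k}\longrightarrow0.
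\]
So, with probability tending to one, all initial traits lie in $B$ and $W^{\psi^j}_s\le K^{1/k}$ for all $j\le k$ and $s\le t$.

On this event, let $v\in V_t$. Its ancestor at time $s$ has weight $K^{-F_s^{\psi^j}(X^v)}\le K^{1/k}$, so $X^v$ satisfies the left-hand side of \eqref{eq:finite}. If $X^v\in A$, it follows that $w_t^{\psi^j}(v)>K^{-a}$ for some $j\le k$. Therefore
\[
N^{K,A}_t\le K^a\sum_{j\le k}W_t^{\psi^j}\le kK^{a+1/k}.
\]
Since $a$ is any real number above the supremum and $k$ can be taken arbitrarily large, the theorem follows.\qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

The theorem is a consequence of the following estimate.

\begin{lemma}\label{lem:tube}
Let $O\subset\D[0,t]$ be open, and let $f\in O$ satisfy $F_s(f)>0$ for all $s\le t$. For every small enough $\e>0$ and all large $K$,
\[
\P\big(N_t^{K,O}<K^{F_t(f)-3\e}\big)\le\exp(-K^{\e/3}).
\]
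\end{lemma}

Indeed, these probabilities are summable in $K$. By the Borel-Cantelli lemma, the lower limit in Theorem \ref{thm:lower} is almost surely at least $F_t(f)-3\e$. We let $\e\to0$ along a sequence, and then let $f$ run through a maximizing sequence. If there is no such $f$, there is nothing to prove.

The rest of this section proves the lemma.

\subsection{Choice of the stopping time}

Since $I_t(f)<\infty$, the map $s\mapsto F_s(f)$ is continuous. Let $\e>0$ be so small that $F_s(f)\ge3\e$ for all $s\le t$ and $\{g:\|g-f\|\le2\e\}\subset O$. Take $\psi$ and $h$ from Lemma \ref{lem:approx}, and then $\eta\in(0,\e]$ from \eqref{eq:cont}. For a rational $\theta\in(0,1]$ to be chosen below, set $B=[h_0-\theta,h_0+\theta]$ and
\[
\tau(g)=\inf\big\{s\le t:\ F_s^{\psi+\theta}(g)\wedge F_s^{\psi-\theta}(g)\le F_s^\psi(g)-\theta^2\big\},
\]
with $\inf\emptyset=\infty$. By right-continuity the infimum is attained when it is finite. Hence $\tau$ is a stopping time, and $\tau>0$. From now on we keep only the families issued from $B$.

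We check that active lineages stay close to $h$. Let $v\in V^\tau_s$ and $g=X^v$. For $r\le s$ and for both signs,
\[
-\theta^2<F_r^{\psi\pm\theta}(g)-F_r^\psi(g)=\int_0^rp(g_u)\big[H(\psi_u\pm\theta)-H(\psi_u)\big]du\mp\theta(g_r-g_0).
\]
Since $\psi$ is bounded, $H(\psi_u\pm\theta)-H(\psi_u)=\pm\theta H'(\psi_u)+\mathcal O(\theta^2)$ uniformly in $u$. Dividing by $\theta$, we obtain
\[
\Big|g_r-g_0-\int_0^rp(g_u)H'(\psi_u)\,du\Big|\le C_1\theta,\qquad r\le s.
\]
Here and below, $C_1$ and $C_2$ do not depend on $\theta$, $K$, $s$ or $v$. As $p$ is bounded, $g$ and $h$ stay in a fixed compact interval, on which $p$ is Lipschitz. Subtracting the equation for $h$ gives
\[
|g_r-h_r|\le(1+C_1)\theta+C_2\int_0^r|g_u-h_u|\,du,\qquad r\le s.
\]
We now fix $\theta$ such that $(1+C_1)e^{C_2t}\theta\le\eta$. By Gronwall's lemma, $\sup_{r\le s}|g_r-h_r|\le\eta$. By \eqref{eq:cont} and Lemma \ref{lem:approx}, it follows that
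\begin{equation}\label{eq:small}
w^\psi_s(v)\le K^{-F_s(f)+2\e}\le K^{-\e}\qquad\text{for all }s\le t,\ v\in V_s^\tau.
\end{equation}
Moreover, every $v\in V^\tau_t$ satisfies $\|X^v-f\|\le2\e$, so that $X^v\in O$. Hence the final active weight
\[
S=\sum_{v\in V_t^\tau}w_t^\psi(v)
\]
satisfies
\begin{equation}\label{eq:count}
N_t^{K,O}\ge K^{F_t(f)-2\e}\,S.
\end{equation}

\subsection{Estimates for the first two moments of $S$}

By definition of $\tau$, the weights of a frozen individual satisfy $w^\psi\le K^{-\theta^2}(w^{\psi+\theta}+w^{\psi-\theta})$. Summing over the frozen individuals, we get
\begin{equation}\label{eq:sandwich}
W_t^\psi-K^{-\theta^2}\big(W_t^{\psi+\theta}+W_t^{\psi-\theta}\big)\le S\le W^\psi_t,
\end{equation}
where the three martingales are built with the same $\tau$.

Let $x\in B$. Under $\P_{\delta_x}$, all three have mean $K^{-\beta_0(x)}$. Therefore
\begin{equation}\label{eq:m1}
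\E_{\delta_x}[S]\ge\big(1-2K^{-\theta^2}\big)K^{-\beta_0(x)}.
\end{equation}
By \eqref{eq:small}, we have $\sum_{v\in V_s^\tau}w^\psi_s(v)^2\le K^{-\e}W_s^\psi$. The case $s=0$ of \eqref{eq:small} also gives $K^{-\beta_0(x)}\le K^{-\e}$. So \eqref{eq:sandwich} and \eqref{eq:L2} yield
\begin{equation}\label{eq:m2}
\E_{\delta_x}[S^2]\le(1+C_\psi t\log K)\,K^{-\e}K^{-\beta_0(x)}.
\end{equation}

\subsection{Proof of Lemma \ref{lem:tube}}

Let $\lambda=K^{\e/2}$. We combine \eqref{eq:m1} and \eqref{eq:m2} with the inequality $1-e^{-z}\ge z-z^2/2$, valid for $z\ge0$. For large $K$ and all $x\in B$, this gives
\[
\E_{\delta_x}\big[1-e^{-\lambda S}\big]\ge\tfrac12\lambda K^{-\beta_0(x)}.
\]
Under $\P$, the variable $S$ is a sum of independent marks, one for each point of the initial Poisson measure in $B$. The mark of a point $x$ is distributed as $S$ under $\P_{\delta_x}$. The formula for the Laplace functional of a marked Poisson measure \cite[Chapters 3 and 5]{LP} thus gives
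\[
\E\big[e^{-\lambda S}\big]=\exp\Big(-\int_B\E_{\delta_x}\big[1-e^{-\lambda S}\big]K^{\beta_0^K(x)}dx\Big)\le\exp\big(-\tfrac12\lambda\,m_K(B)\big).
\]
By Markov's inequality and \eqref{eq:mass}, for large $K$,
\[
\P\big(S\le K^{-\e/2}\big)\le\exp\big(1-\tfrac12K^{\e/2}m_K(B)\big)\le\exp(-K^{\e/3}).
\]
Outside this event, \eqref{eq:count} gives $N_t^{K,O}\ge K^{F_t(f)-3\e}$.\qed

\section{The link with the Hamilton-Jacobi equation \eqref{eq:HJ}}\label{sec:HJ}

It remains to pass from sets of lineages to the value functions $u_a$.

\begin{proof}[Proof of Corollary \ref{cor:density}]
The map $f\mapsto f_t$ is continuous on $\D[0,t]$, so $O^{x,\delta}$ is open and $A^{x,\delta}$ is closed. For $O=O^{x,\delta}$, the supremum in Theorem \ref{thm:lower} is at least $u_a(t,x)$ for every $a>0$. This proves the first inequality. The second holds because $O^{x,\delta}\subset A^{x,\delta}$.

For the third, let $a>u_0(t,x)$ be real. Suppose that for every $k$ there is $g^k\in A^{x,1/k}$ with $F_s(g^k)\ge0$ for all $s$ and $F_t(g^k)\ge a$. Since $F^\psi_s\ge F_s$, Lemma \ref{lem:compact} applies. The limit path ends at $x$, so $u_0(t,x)\ge a$, a contradiction. Hence, for small $\delta$, the supremum in Theorem \ref{thm:upper} for $A=A^{x,\delta}$ is at most $a$. We conclude by letting $a\downarrow u_0(t,x)$.
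\end{proof}

\end{document}
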